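\documentclass[preprint]{elsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\begin{document}
\begin{frontmatter}

\title{Necessary and sufficient graph-theoretic criteria for unique equilibria and absence of oscillation in general chemical reactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which reaction networks are incapable of multiple equilibria, and which are incapable of stable oscillation, whatever the kinetics and whatever the arrangement of stirred tanks in which the reactions are run. Both answers are conditions on the species-reaction graph which are necessary as well as sufficient, and can be checked by inspection. A network with at most one equilibrium in every reactor turns out to be globally stable in every reactor. The proofs rest on two classification theorems: in the setting of general kinetics, we find all networks which are nonexpansive in some norm, and all networks which are monotone with respect to some cone. The second list consists of two mutually dual families, a family of rank two, and four sporadic networks.
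\end{abstract}
\end{frontmatter}

\section{Introductory material}

The reactions in a chemical system are usually better known than their rate laws, so it is natural to ask what the reactions alone imply about the dynamics. One line of work excludes multiple equilibria by proving injectivity \cite{CF,BDB,BC,SF,BP}. Another excludes oscillation, or proves convergence, by finding a partial order which the flow preserves \cite{B09,ADS,DB} or a norm which it does not increase \cite{BG,AA,DAJS}. We show that these two lines lead to the same networks once the conclusions are required to hold in every flow reactor, and we identify the networks exactly.

{\bf Reaction systems and reactors.} A network of $n$ species and $m$ reactions, with real $n\times m$ stoichiometric matrix $S$, defines the closed system
\begin{equation}\label{closed}
\dot x=Sv(x)
\end{equation}
on the nonnegative orthant. A {\bf kinetics} is any $C^1$ map $v$ whose derivative $V=(\partial v_j/\partial x_i)$ satisfies
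\begin{equation}\label{N1C}
S_{ij}V_{ji}\le 0,\qquad S_{ij}=0\Rightarrow V_{ji}=0,
\end{equation}
and for which $S_{ij}v_j(x)\ge0$ when $x_i=0$. Condition (\ref{N1C}) is the N1C condition of \cite{BC}. It lets a rate depend on products as well as reactants, as happens with reversible reactions or product inhibition. The last condition keeps concentrations nonnegative.

A {\bf reactor} consists of $N$ stirred tanks, with compositions $x_1,\dots,x_N\in\mathbb R^n$ obeying
\begin{equation}\label{reactor}
\mu_k\dot x_k=b_k(c_k-x_k)+\sum_l a_{kl}(x_l-x_k)+\mu_kSv(x_k).
\end{equation}
Here $\mu_k>0$ is a volume, $a_{kl}\ge0$ is the flow from tank $l$ to tank $k$, and $b_k\ge0$ is the flow of fresh feed, of composition $c_k\ge0$. We require that every tank be reachable along the flows from a tank with $b_k>0$. The case $N=1$ is the usual continuous flow stirred tank reactor. A {\bf ring} is a reactor with $a_{k,k-1}=\theta$ and $b_k=1-\theta$ for some $0<\theta<1$, and no other flows; indices are taken modulo $N$.

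Put $X=\mathrm{Im}\,S$. We call $S$ {\bf nonexpansive} if $X$ has a norm such that, for every kinetics, $\|x(t)-y(t)\|$ is nonincreasing for all solutions of (\ref{closed}) with $x(0)-y(0)\in X$. We call $S$ {\bf monotone} if $X$ contains a proper cone $K$ (closed, convex, pointed, with interior in $X$) such that, for every kinetics, the relation $x-y\in K$ is preserved by (\ref{closed}). Unconnected parts of a network evolve independently, so we assume that the species-reaction graph, or {\bf SR graph}, of $S$ is connected and has at least one edge.

{\bf Previous results and the main results of this paper.} Banaji and Craciun \cite{BC}, building on \cite{CF,BDB}, proved that a condition on the e-cycles and s-cycles of the SR graph, their Condition~($*$), excludes multiple equilibria in a single tank for every kinetics. That condition is sufficient but not necessary, and makes no assertion about convergence. Graph conditions excluding Hopf bifurcation appear in \cite{ABP}. Monotonicity for orthants in reaction coordinates is characterised in \cite{ADS}, and other cones are studied in \cite{B09,DB}. The closest work to ours is that of Duvall, Al-Radhawi, Jatkar and Sontag \cite{DAJS}, who exhibit families of nonexpansive networks, and of Duvall \cite{Du}, who gives an iterative search for a norm or cone for a given network. We know of no earlier classification valid for arbitrary norms or cones.

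Our criteria concern the {\bf reduced} SR graph, obtained by keeping one row from each class of proportional rows of $S$, and likewise for columns. We call it {\bf thin} if all its species vertices have degree at most two, or all its reaction vertices do. The remaining terms are defined in Section~\ref{secgraph}.

\begin{thm}\label{T1}
The following are equivalent.
\begin{itemize}
\item[(a)] For every kinetics, every reactor has at most one equilibrium.
\item[(b)] For every kinetics, every reactor has an equilibrium to which all solutions converge exponentially.
\item[(c)] $S$ is nonexpansive.
\item[(d)] The reduced SR graph is thin, and all its cycles are s-cycles.
\end{itemize}
If these fail, then for every $q$ there are a smooth kinetics and a ring with at least $q$ linearly stable positive equilibria.
\end{thm}

A {\bf stable oscillation} is a nonconstant periodic solution for which the Floquet multiplier $1$ is simple and all other multipliers lie inside the unit circle.

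\begin{thm}\label{T2}
The following are equivalent.
\begin{itemize}
\item[(a)] For every kinetics, no reactor has a stable oscillation.
\item[(b)] $S$ is nonexpansive or monotone.
\item[(c)] The reduced SR graph is thin and has only s-cycles, or it is thin and has only e-cycles, or $S$ is exceptional.
\end{itemize}
If these fail, then there are a smooth kinetics and a ring with a positive stable oscillation.
\end{thm}

\begin{thm}\label{T3}
$S$ is monotone if and only if it is exceptional, or both of the following hold: all cycles of the reduced SR graph are e-cycles; and the reduced matrix or its transpose has independent rows and at most two nonzero entries in each column.
\end{thm}

The norms and cones for thin networks are essentially known \cite{ADS,DAJS}. The substance of the theorems is that the lists are complete, and that every network missing from them really displays the behaviour in question.

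\section{The reduced SR graph}\label{secgraph}

The SR graph of a matrix $S$ has an S-vertex for each row, an R-vertex for each column, and an edge labelled $S_{ij}$ for each nonzero entry. To {\bf scale} a matrix is to multiply its rows and columns by nonzero real numbers. A matrix is {\bf reduced} if no two rows and no two columns are proportional. The reduction of $S$ is unique up to scaling and reordering, and is connected when $S$ is.

{\bf Terminology and definitions.} A cycle which visits rows and columns $i_1,j_1,\dots,i_r,j_r$ in this order has {\bf gain}
\[
\prod_{k=1}^r\left(-\frac{S_{i_{k+1}j_k}}{S_{i_kj_k}}\right),\qquad i_{r+1}=i_1 .
\]
Scaling preserves the gain, and reversing the cycle inverts it. In the language of \cite{CF,BC}, the cycle is an {\bf e-cycle} if its gain is positive, an {\bf o-cycle} if its gain is negative, and an {\bf s-cycle} if its gain is $\pm1$. An edge is {\bf heavy} if both its ends have degree at least three. A {\bf leaf} is a vertex of degree one.

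We call $S$ {\bf exceptional} if it has rank two and can be scaled to a nonnegative matrix, or if its reduction is, up to scaling and reordering, the matrix of one of these networks:
\[
\begin{array}{lllll}
W_1:& A+B\rightleftharpoons C,& A\rightleftharpoons B,& A\rightleftharpoons 0;\\
W_2:& A+B\rightleftharpoons C,& A\rightleftharpoons B+D,& A\rightleftharpoons 0;\\
W_3:& A+B\rightleftharpoons C,& A\rightleftharpoons B,& A\rightleftharpoons 0,& B\rightleftharpoons 0;\\
W_4:& B+C\rightleftharpoons D,& A\rightleftharpoons B,& A\rightleftharpoons C,& A\rightleftharpoons 0.
\end{array}
\]
Each of the four graphs has a single cycle, of gain $-1$, and this determines the matrix up to scaling. $W_1$ is a 4-cycle with leaves at two adjacent vertices. $W_2$ and $W_3$ are 4-cycles with leaves at three vertices, and are transposes of each other. $W_4$ is a 6-cycle with leaves at two opposite vertices.

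{\bf Remark.} To check that all cycles are s-cycles, it suffices to check the fundamental cycles of one spanning tree. In a thin graph the same is true of e-cycles. All three criteria can therefore be tested in polynomial time.

{\bf Example.} The reduced graph of $E+A\rightleftharpoons EA\rightleftharpoons E+B$ is a path, so this mechanism is globally stable in every reactor. Now add a competitive inhibitor, $E+C\rightleftharpoons EC$. Condition~($*$) still holds, so a single tank still has at most one equilibrium. However, the reduced graph now has a heavy edge, and the network is not exceptional. For suitable kinetics it is therefore multistable in one ring and oscillates in another.

\section{Projections, pivots and amplifiers}

{\bf Notation.} We regard a column of $S$ as a vector $\gamma\in X$, and a row as a functional $f$ on $X$, namely the restriction of a coordinate. The corresponding entry of $S$ is $f(\gamma)$. The columns span $X$ and the rows span its dual. Conversely, any finite families of vectors and functionals with these spanning properties arise in this way from their matrix. We write $u\varphi$ for the operator $x\mapsto\varphi(x)u$.

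Each edge $f\gamma$ defines a projection
\[
P_{f\gamma}=I-\gamma f/f(\gamma),
\]
which runs the reaction $\gamma$ until a perturbation of the species $f$ has been cancelled. If $V$ satisfies (\ref{N1C}), then
\begin{equation}\label{jac}
SV=\sum_{S_{ij}\ne0}\rho_{ij}\,(P_{f_i\gamma_j}-I),\qquad \rho_{ij}=-S_{ij}V_{ji}\ge0 .
\end{equation}
A {\bf relaxation} is an operator $I+\alpha(P_{f\gamma}-I)$ with $0\le\alpha\le1$. Let $\Sigma$ be the closure of the set of finite products of relaxations, acting on $X$. Scaling and reduction do not change $\Sigma$. Transposing $S$ replaces its elements by their adjoints.

Call $V$ {\bf strict} if it has exactly the sign pattern of $-S^T$. Call a kinetics strict if it is smooth and its derivative is strict at every positive point. An example, which vanishes at $\mathbf 1=(1,\dots,1)$, is
\[
v^0_j(x)=\prod_{i:\,S_{ij}<0}x_i-\prod_{i:\,S_{ij}>0}x_i .
\]
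Strict kinetics can be altered freely near a point.

\begin{lem}\label{surgery}
Let $v$ be a strict kinetics, and regard $v_j$ as a function of the species in reaction $j$. Let $w$ be a smooth function of these species near a positive point $p$, with $w(p)=v_j(p)$ and with partial derivatives of the same signs as those of $v_j$. Then $v_j$ can be changed within any given neighbourhood of $p$ so that it equals $w$ near $p$ and $v$ remains strict.
\end{lem}
\begin{pf}
Let $r$ denote distance from $p$. For any $\eta>0$, a slowly varying function of $\log r$ gives a smooth cutoff $0\le\chi\le1$, equal to $1$ near $p$, with arbitrarily small support and $r|\nabla\chi|\le\eta$. The gradient of $(1-\chi)v_j+\chi w$ is a convex combination of $\nabla v_j$ and $\nabla w$, plus $(w-v_j)\nabla\chi$. The last term is $O(\eta)$ because $w-v_j=O(r)$. \qed
\end{pf}

The next reduction, and the duality following it, are known in essence; see \cite{BG,Du}.

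\begin{lem}\label{criterion}
$S$ is nonexpansive if and only if $\Sigma$ preserves the unit ball of some norm. It is monotone if and only if $\Sigma$ preserves some proper cone.
\end{lem}
\begin{pf}
The difference of two solutions satisfies $\dot\delta=J(t)\delta$, where the averaged Jacobian $J(t)$ has the form (\ref{jac}). Such an equation preserves every closed convex set which the projections preserve.

Conversely, by Lemma~\ref{surgery}, for each strict $V$ there is a kinetics equal to $V(x-\mathbf 1)$ near $\mathbf 1$. Hence $e^{tSV}$ preserves the ball or cone for $t\ge0$. Let $SV\to P_{f\gamma}-I$ and then $t\to\infty$. This shows that $P_{f\gamma}$ preserves it, and so does $\Sigma$ by convexity. \qed
\end{pf}

Taking dual norms and dual cones, we see that both properties survive transposition. We write ``dually'' for an argument applied to $S^T$.

An {\bf amplifier} is an operator of rank one of the form $\lim\varepsilon_rh_r$, where $h_r\in\Sigma$ and $\varepsilon_r\downarrow0$. A nonzero product of an amplifier with an element of $\Sigma$, or with another amplifier, is an amplifier. An amplifier preserves every invariant proper cone. It follows that, if $u\varphi$ is an amplifier and $K$ is such a cone, then $u\in\pm K$ and $\varphi\in\pm K^*$.

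We call a matrix {\bf tame} if it has no amplifier or is monotone. For a tame matrix, $M$ and $-M$ cannot both be amplifiers.

\begin{lem}\label{alternative}
Suppose that the connected matrix $S$ has an amplifier. Then it has one of positive trace. If it has none of negative trace, it is monotone.
\end{lem}
\begin{pf}
First, $\Sigma$ has no invariant subspace $Y$ other than $0$ and $X$. Indeed, if $Y\ne0$, some row $f$ is nonzero on $Y$. Applying $I-P_{f\gamma}$ shows that all neighbours $\gamma$ of $f$ lie in $Y$. Their neighbours are then nonzero on $Y$, and by connectedness $Y$ contains every column.

Let $u\varphi$ be an amplifier. Since $\Sigma u$ spans $X$, we have $\varphi(hu)\ne0$ for some $h\in\Sigma$. The amplifier $(hu)\varphi$ has trace $\varphi(hu)$, and its square has positive trace.

If no amplifier has negative trace, the closed convex cone generated by $\Sigma u$ lies in $\{\varphi\ge0\}$. This cone is invariant and spans $X$. The largest subspace it contains is invariant and is not $X$, so the cone is pointed. \qed
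\end{pf}

To {\bf pivot} on an edge $f\gamma$, put $P=P_{f\gamma}$ and pass to the space $\ker f$, with columns $P\gamma'$ and rows $f'|_{\ker f}$, discarding any that vanish. The new matrix is the Schur complement, with entries $f'(\gamma')-f'(\gamma)f(\gamma')/f(\gamma)$. The following lemma is what makes a classification possible.

\begin{lem}\label{pivot}
If $\Sigma'$ is the semigroup of the pivoted matrix, then $\Sigma'P\subset\Sigma$. Hence an amplifier $M$ of the pivoted matrix gives an amplifier $MP$ of $S$. Moreover, an invariant proper cone $K$ for $S$ gives the invariant proper cone $K\cap\ker f=PK$ for the pivoted matrix. In particular pivoting preserves tameness.
\end{lem}
\begin{pf}
An edge of the pivoted matrix comes from a nonsingular submatrix with rows $f,f'$ and columns $\gamma,\gamma'$. Its projection $P'$ maps $\ker f$ onto $\ker f\cap\ker f'$, along the line $\mathrm{span}(\gamma,\gamma')\cap\ker f$.

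Name the two columns $\gamma_0,\gamma_1$ so that $f(\gamma_0)f'(\gamma_1)\ne0$ and
\[
c=\frac{f(\gamma_1)f'(\gamma_0)}{f(\gamma_0)f'(\gamma_1)}<1 .
\]
This is possible because $c\ne1$, and exchanging the names inverts a nonzero $c$. The vector $u=P_{f\gamma_0}\gamma_1$ spans the line above, and $f'(u)=(1-c)f'(\gamma_1)$. So for $x\in\ker f$,
\[
P_{f\gamma_0}\bigl(I+\alpha(P_{f'\gamma_1}-I)\bigr)x=x-\alpha\frac{f'(x)}{f'(\gamma_1)}u=x+\alpha(1-c)(P'-I)x .
\]
Thus each relaxation of $P'$ with small parameter is the restriction of an element of $\Sigma$. The other relaxations of $P'$ are limits of products of these. This gives $\Sigma'P\subset\Sigma$, and the remaining statements follow. \qed
\end{pf}

\section{Preliminary lemmas}

Every 4-cycle can be scaled into the form used in the first lemma, and its gain is then $s$ or $1/s$.

\begin{lem}\label{four}
Let $f(\gamma)=f'(\gamma)=f(\gamma')=1$ and $f'(\gamma')=s$. Put $P=P_{f\gamma}$, $u=\gamma'-\gamma$, $\varphi=f'-f$, and let $T=I+u\varphi$ act on $\ker f$.
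\begin{itemize}
\item[(i)] $TP\in\Sigma$. If $s\ne0$, then $T^rP\in\Sigma$ for every integer $r$.
\item[(ii)] If $s\notin\{0,1,-1\}$, then $E=u\varphi/(s-1)$ is an amplifier.
\item[(iii)] If the matrix is tame, then $s\ge0$ or $s=-1$, and $s=1$ only if $f=f'$ or $\gamma=\gamma'$.
\item[(iv)] If $\mathrm{span}(\gamma,\gamma')$ contains a nonzero vector of an invariant proper cone, then $s\ge0$.
\end{itemize}
\end{lem}
\begin{pf}
We have $\varphi(u)=s-1$ and $\varphi P=\varphi$. On $\ker f$, direct calculation gives $P_{f\gamma'}P_{f'\gamma}=T$ and, when $s\ne0$, $P_{f\gamma}P_{f'\gamma'}=I-u\varphi/s=T^{-1}$. This proves (i).

For $s\notin\{0,1,-1\}$ we have $T^rP=P+(s^r-1)E$. Let $|s|^r\to\infty$ through even $r$ to get (ii). If $s<0$, odd $r$ show that $-E$ is an amplifier too. If $s=1$, then $T^rP=P+ru\varphi$, so both of $\pm u\varphi$ are amplifiers unless $u\varphi=0$. This proves (iii).

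For (iv) it remains to exclude $s=-1$. If $x$ is the given vector, one of $P_{f\gamma}x$ and $P_{f\gamma'}x$ is a nonzero multiple of $u$. It lies in the cone, and $Tu=-u$, contradicting pointedness. \qed
\end{pf}

The next two lemmas deal with the networks on our lists.

\begin{lem}\label{thin}
Let $S$ be reduced and connected, with $n$ rows and at most two nonzero entries in each column.
\begin{itemize}
\item[(i)] If all cycles are s-cycles, then $S$ is nonexpansive.
\item[(ii)] If $X=\mathbb R^n$, then $S$ is monotone if and only if all cycles are e-cycles.
\item[(iii)] If $X\ne\mathbb R^n$, then all cycles have gain $1$. If $S$ is also monotone, its graph is a path whose ends are S-vertices.
\end{itemize}
\end{lem}
\begin{pf}
Let the projections act on $\mathbb R^n$, with standard basis $e_1,\dots,e_n$. If column $j$ involves species $i$ and $i'$, then $P_{f_i\gamma_j}$ sends $e_i$ to $-(S_{i'j}/S_{ij})e_{i'}$ and fixes the other basis vectors. We think of this as moving a token from $i$ to $i'$. A token moved round a cycle is multiplied by the gain. A column with one entry destroys the token.

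(i) We can scale the rows so that every factor $-S_{i'j}/S_{ij}$ is $\pm1$. The projections then do not increase the $\ell^1$ norm.

(ii) If all gains are positive, we can scale so that all these factors are positive, and the orthant is invariant. Conversely, let $K$ be an invariant proper cone. Moving all tokens along a spanning tree to $i$ gives an element of $\Sigma$ with image $\mathbb Re_i$, so $e_i\in\pm K$. No cycle through $i$ can then have negative gain.

(iii) Each projection changes a vector by an element of $X$. So a cycle of gain other than $1$, like a column with one entry, puts some $e_i$ in $X$, and then $X=\mathbb R^n$ by connectedness. Hence neither occurs. After scaling, the columns are the vectors $e_i-e_{i'}$, where $ii'$ runs over the edges of a connected simple graph $H$ on the species.

Suppose that $K$ is an invariant proper cone and $H$ is not a path. Choose an edge $ii'$ which lies on a cycle, or for which $i$ has degree at least three. Moving all other tokens to $i$ or $i'$ maps $X$ onto $\mathbb R(e_i-e_{i'})$, so $e_i-e_{i'}\in\pm K$. The two tokens can now be exchanged without meeting, either round the cycle or by using two other neighbours of $i$. This sends $e_i-e_{i'}$ to its negative, a contradiction. \qed
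\end{pf}

\begin{lem}\label{exceptional}
Exceptional matrices are monotone, and monotone matrices of rank two are exceptional.
\end{lem}
\begin{pf}
In a plane, any proper cone is $\{x_1\ge0\ge x_2\}$ in suitable coordinates. The matrix $\gamma f/f(\gamma)$ has trace one, and it follows that $P_{f\gamma}$ preserves this cone exactly when $\gamma f/f(\gamma)$ has nonnegative entries. If this holds for all edges, each row and column is nonnegative up to sign, so $S$ can be scaled to be nonnegative. Conversely, if $S$ is nonnegative of rank two, take two extreme columns as a basis. All rows and columns then have nonnegative coordinates, so the cone is invariant.

For $W_1$, $W_2$ and $W_4$ the columns are a basis of $X$. In these coordinates a projection $P_{f\gamma}$ changes one coordinate occurring in $f$ so as to make $f$ vanish. After scaling, the rows of $W_2$ are
\[
x,\qquad y,\qquad x-y,\qquad x+y-w,
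\]
and $W_1$ omits the row $y$. Every projection preserves the cone $\{0\le x,y\le w\}$. The matrix $W_3$ is the transpose of $W_2$. The rows of $W_4$ are
\[
x,\qquad x-y,\qquad x-z,\qquad y+z-w,
\]
and each of its eight projections preserves $\{0\le x,y,z\le w,\ x\le y+z\}$. \qed
\end{pf}

We turn to graphs which are not thin. Pivoting reduces their study to that of a heavy edge.

\begin{lem}\label{contract}
Let $S$ be reduced and connected, not thin, and without heavy edges. Take a shortest path joining a row $f$ and a column $\gamma$, among all such pairs of degree at least three. Then a sequence of pivots replaces this path by an edge $f\gamma$ and changes nothing else. The result is reduced and connected, the edge $f\gamma$ is heavy, and gains of cycles are preserved.
\end{lem}
\begin{pf}
By minimality the inner vertices have degree two. Pivoting on an edge between two inner vertices replaces three consecutive edges, labelled $a,b,c$, by one labelled $-ac/b$. This preserves gains, and we repeat it until one edge is left.

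Degrees of the remaining vertices are unchanged. Rows other than $f$ lose only zeros, so they stay nonproportional. A row proportional to the new $f$ would be a neighbour of $\gamma$ of degree at least three, giving a heavy edge in $S$. Columns are treated dually. \qed
\end{pf}

\begin{lem}\label{heavy}
Let $S$ be reduced and connected, with a heavy edge $f\gamma$. Then $S$ has an amplifier. If $S$ is monotone, then it has rank two or is one of $W_1,W_2,W_3$.
\end{lem}
\begin{pf}
We may assume that $S$ is tame. Let $f_a$ be the other neighbours of $\gamma$ and $\gamma_b$ the other neighbours of $f$; there are at least two of each. Scale so that $f(\gamma)=f_a(\gamma)=f(\gamma_b)=1$, and put
\[
s_{ab}=f_a(\gamma_b),\quad u_b=\gamma_b-\gamma,\quad\varphi_a=f_a-f,\quad T_{ab}=I+u_b\varphi_a .
\]
The matrix obtained by pivoting on $f\gamma$ contains the rows $\varphi_a$ and columns $u_b$, with entries
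\[
t_{ab}=\varphi_a(u_b)=s_{ab}-1 .
\]
By Lemma~\ref{four}(iii), every $t_{ab}$ is nonzero, and every $s_{ab}$ is positive, $0$ or $-1$. A positive $s_{ab}$ gives an amplifier by Lemma~\ref{four}(ii).

Suppose that no $s_{ab}$ is positive. We claim:
\begin{itemize}
\item[($\dagger$)] The entries $-1$ of $(s_{ab})$ lie in distinct rows and columns, and every $2\times2$ submatrix contains one.
\end{itemize}
Two such entries in one row or column would give a 4-cycle of gain $1$ in $S$, contrary to Lemma~\ref{four}(iii). A zero $2\times2$ submatrix would give a $2\times2$ submatrix of $(t_{ab})$ with equal entries. The same lemma, applied after pivoting, would then make two of the $u_b$ equal, or two of the $\varphi_a$ equal on $\ker f$. Since each $\varphi_a$ vanishes on $\gamma$, either case contradicts reducedness. This proves ($\dagger$). It follows that $(t_{ab})$ contains a 4-cycle of gain $2$ or $4$, and again there is an amplifier.

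From now on let $K$ be an invariant proper cone, and put $K'=K\cap\ker f$. Each $T_{ab}$ preserves $K'$.

{\bf Case 1: some $s_{ab}$ is positive,} say $s_{11}$. Put $\Pi=\mathrm{span}(\gamma,\gamma_1)$ and $\Phi=\mathrm{span}(f,f_1)$. By Lemma~\ref{four}(ii), $u_1\in\pm K$ and $\varphi_1\in\pm K^*$. By Lemma~\ref{four}(iv) and its dual, every 4-cycle with both columns in $\Pi$, or both rows in $\Phi$, has positive gain.

Whenever $s_{ab}>0$, put $E_{ab}=u_b\varphi_a/t_{ab}$. Both $E_{ab}$ and $I-E_{ab}$ preserve $K'$, the latter as a limit of powers of $T_{ab}$. In particular $K'$ is the direct sum of a ray through $\pm u_1$ and the face $K'\cap\ker\varphi_1$. Decompose a vector $x\in K'$ as $E_{ab}x+(I-E_{ab})x$. If $x$ lies in a face of $K'$, so does $E_{ab}x$. Taking $x=\pm u_1$, and using $t_{a1}\ne0$, shows that $u_b$ is parallel to $u_1$. Taking $x\in K'\cap\ker\varphi_1$, and using $t_{1b}\ne0$, shows that $\varphi_a(x)=0$. These $x$, together with $\gamma$, span $\ker\varphi_1$. Thus
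\begin{equation}\label{parallel}
s_{ab}>0\quad\Longrightarrow\quad u_b\parallel u_1\ \mbox{ and }\ \varphi_a\parallel\varphi_1 .
\end{equation}

Choose any further neighbours $f_2$ and $\gamma_2$. We show that $u_2\parallel u_1$ and $\varphi_2\parallel\varphi_1$. We know that $s_{12},s_{21}\ge0$.
\begin{itemize}
\item If $s_{22}>0$, use (\ref{parallel}).
\item If $s_{12}>0$, then $u_2\parallel u_1$. So $\gamma_2\in\Pi$ and $s_{22}\ge0$. Since $u_2\ne u_1$, we have $s_{21}\ne s_{22}$, so one of these is positive and $\varphi_2\parallel\varphi_1$. The case $s_{21}>0$ is dual.
\item Otherwise $t_{12}=t_{21}=-1$ and $t_{22}<0$. Lemma~\ref{four}(iv), applied after pivoting, gives $t_{11}t_{22}>0$, so $-1<t_{11}<0$. Then $E_{11}T_{22}E_{11}=(1+1/t_{11})E_{11}$ is a negative multiple of $E_{11}$ which preserves $K'$. This is impossible.
\end{itemize}
We have proved that, if a heavy edge lies on a 4-cycle of positive gain, then all neighbours of its row lie in the span of the two columns of that cycle, and dually.

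Suppose that a row $f'\in\Phi$ has a neighbour outside $\Pi$; then $f'\ne f$. The pairing of $\Phi$ with $\Pi$ is nondegenerate, so $f'$ vanishes on at most one of $\gamma,\gamma_1,\gamma_2$, and has degree at least three. If $f'(\gamma)\ne0$, the edge $f'\gamma$ is heavy, and lies on a 4-cycle through $f$ and one of $\gamma_1,\gamma_2$. If $f'(\gamma)=0$, then $\gamma_1$ has the three neighbours $f,f_1,f'$. So $f'\gamma_1$ is heavy, and lies on a 4-cycle through $f$ and $\gamma_2$. In both cases the cycle has positive gain, so all neighbours of $f'$ lie in $\Pi$, a contradiction.

Dually, columns in $\Pi$ have all their neighbours in $\Phi$. By connectedness $S$ has rank two.

{\bf Case 2: no $s_{ab}$ is positive.} Suppose that $s_{11}=s_{22}=-1$. By ($\dagger$) the corresponding 4-cycle of $(t_{ab})$ has gain $4$, so the plane $\mathrm{span}(u_1,u_2)$ contains a nonzero $x\in K'$. The map $R=T_{11}T_{22}$ sends $u_1$ to $-u_2$ and $u_2$ to $u_1-u_2$. Hence $x+Rx+R^2x=0$, contradicting pointedness.

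So $(s_{ab})$ has exactly one entry $-1$, and by ($\dagger$) it is $2\times2$. Thus $f$ and $\gamma$ have degree three, and the submatrix with rows $f,f_1,f_2$ and columns $\gamma,\gamma_1,\gamma_2$ can be taken to be
\[
\left[\begin{array}{rrr}1&1&\ \ 1\\1&-1&0\\1&0&0\end{array}\right].
\]
Put $w=\gamma_1-\gamma_2$ and $\psi=f_2-f_1$. Apply Lemma~\ref{four}(ii) to the pivoted matrix, with rows $-\varphi_2,-\varphi_1$ and columns $u_2,u_1$, so that $s=2$. With Lemma~\ref{pivot}, it shows that $M=w\psi$ is an amplifier of $S$. Since $MhM=\psi(hw)M$ preserves $K$,
\begin{equation}\label{psi}
\psi(hw)\ge0\qquad\mbox{for all }h\in\Sigma .
\end{equation}

If $\gamma_2$ had a neighbour $f'\ne f$, we would have $f'(\gamma)=0$. The projections $P_{f_1\gamma_1},P_{f\gamma},P_{f'\gamma_2},P_{f\gamma_1}$, applied in this order, would give
\[
w\ \mapsto\ -\gamma_2\ \mapsto\ \gamma-\gamma_2\ \mapsto\ \gamma\ \mapsto\ \gamma-\gamma_1 .
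\]
As $\psi(\gamma-\gamma_1)=-1$, this contradicts (\ref{psi}). So $\gamma_2$ is a leaf, and dually so is $f_2$.

The rank is at least three, so every heavy edge falls under Case 2. If $\gamma_1$ has degree greater than two, the above applied to $f\gamma_1$ shows that it has exactly one further neighbour $f_3$, which is a leaf. Dually $f_1$ has at most one further neighbour, a leaf $\gamma_3$. If both exist, scale so that $f_1(\gamma_3)=1$. Then $P_{f_3\gamma_1}P_{f_1\gamma_3}w=\gamma_3-\gamma_2$, on which $\psi=-1$, contradicting (\ref{psi}). By connectedness, $S$ is $W_1$, $W_2$ or $W_3$. \qed
\end{pf}

\section{Relationship between projections and reactor dynamics}

We first show what a norm or a cone implies in a reactor. Let $L$ be the $N\times N$ matrix describing the linear flow terms in (\ref{reactor}), after division by the volumes. Its off-diagonal entries are nonnegative, and the reachability assumption makes it Hurwitz. So there are $\omega>0$ in $\mathbb R^N$ and $\sigma>0$ with $L\omega\le-\sigma\omega$. Modulo $X$ the reaction terms vanish, and (\ref{reactor}) becomes a stable linear system.

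\begin{lem}\label{converge}
If $S$ is nonexpansive, every reactor has an equilibrium to which all solutions converge exponentially.
\end{lem}
\begin{pf}
Give $X^N$ the norm $|y|=\max_k\|y_k\|/\omega_k$. Suppose that $y(t)\in X^N$ satisfies
\[
\dot y_k=\sum_lL_{kl}y_l+J_k(t)y_k+g_k(t),
\]
with each $J_k$ of the form (\ref{jac}). For small $\tau>0$, $I+\tau J_k$ is a convex combination of contractions. So the upper right derivative satisfies
\begin{equation}\label{dini}
D^+|y|\le-\sigma|y|+|g| .
\end{equation}

Let $x(t)$ be a solution. Let $z(t)$ solve (\ref{reactor}) without reaction terms, with $z(0)=x(0)$. Then $z$ is nonnegative and converges exponentially to a point $z^*$ independent of $x(0)$. Apply (\ref{dini}) to $y=x-z$, with $g_k=Sv(z_k)$. It shows that $x$ exists for all positive time and is bounded.

The nonnegative part of $z^*+X^N$ is closed, nonempty and forward invariant. By (\ref{dini}) with $g=0$ the flow is a strict contraction there, so this set contains an equilibrium $x^*$.

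Finally apply (\ref{dini}) to $y=(x-x^*)-(z-z^*)$. Here $J_k$ is the Jacobian averaged between $x_k^*$ and $x_k$, which is bounded, and $g_k=J_k(z_k-z_k^*)$ decays exponentially. Hence so do $y$ and $x-x^*$. \qed
\end{pf}

The next argument is standard for monotone systems \cite{HS}.

\begin{lem}\label{noosc}
If $S$ is monotone, no reactor has a stable oscillation.
\end{lem}
\begin{pf}
A periodic solution is constant modulo $X^N$, so $\dot x\in X^N$. By (\ref{jac}) and the signs of $L$, the variational equation preserves the proper cone $K^N$ in $X^N$. A linear map preserving a proper cone has an eigenvector in the cone for its spectral radius \cite{Bi}. For a stable oscillation, the monodromy map on $X^N$ has spectral radius $1$, with eigenspace $\mathbb R\dot x(0)$. So $\dot x(t)$ lies in $K^N$ for all $t\ge0$, or in $-K^N$ for all $t\ge0$. Its integral over a period is zero, so $\dot x=0$, a contradiction. \qed
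\end{pf}

Both lemmas remain true, with the same proofs, if each tank has its own kinetics. In the converse direction we use one kinetics throughout. The tanks run at slightly different compositions, and so can have unrelated Jacobians.

\begin{lem}\label{realise}
Fix $N$, $\theta\in(0,1)$ and volumes $\mu_k$. For each $k$, let $w^k:\mathbb R^n\to\mathbb R^m$ be smooth, with $w^k(0)=0$ and $Dw^k(0)$ strict, and with $w^k_j$ depending only on the species in reaction $j$. Then there are a strict kinetics and positive feeds for which the ring has a positive equilibrium $x^*$, near which $\delta=x-x^*$ satisfies exactly
\begin{equation}\label{local}
\mu_k\dot\delta_k=\theta\delta_{k-1}-\delta_k+\mu_kSw^k(\delta_k).
\end{equation}
\end{lem}
\begin{pf}
Put $x_k^*=(1+k\eta)\mathbf 1$, and define $c_k$ by
\[
(1-\theta)c_k=x^*_k-\theta x^*_{k-1}-\mu_kSv^0(x^*_k).
\]
Then $c_k\to\mathbf 1$ as $\eta\to0$, so we can fix $\eta>0$ with all $c_k>0$. The points $x_k^*$ differ in every coordinate. By Lemma~\ref{surgery} we can therefore change $v^0$ so that it equals $v^0(x_k^*)+w^k(x-x_k^*)$ near each $x_k^*$. \qed
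\end{pf}

\begin{lem}\label{chain}
Let $M$ be an amplifier with nonzero trace. Then there are strict $V^1,\dots,V^p$ such that each $SV^k-I$ is Hurwitz and
\[
G=(I-SV^p)^{-1}\cdots(I-SV^1)^{-1}
\]
has a simple real eigenvalue $\lambda$ with the sign of $\mathrm{tr}\,M$ and $|\lambda|>8$. All other eigenvalues of $G$ have modulus less than $|\lambda|/8$.
\end{lem}
\begin{pf}
A relaxation with $\alpha<1$ equals $(I-J)^{-1}$, where $J=\frac{\alpha}{1-\alpha}(P_{f\gamma}-I)$. This $J$ has the form (\ref{jac}), and $J-I$ is Hurwitz. We may write $M=\lim\varepsilon_rh_r$ with each $h_r$ a finite product of such relaxations.

The eigenvalue $\mathrm{tr}\,M$ of $M$ is simple, and any others are zero. Extending $h_r$ from $X$ to $\mathbb R^n$ adds only the eigenvalue $1$. So $G=h_r$ has the required spectrum for large $r$. A small perturbation makes the $V^k$ strict. \qed
\end{pf}

\begin{lem}\label{multi}
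If $S$ has an amplifier of positive trace, then for every $q$ some ring with strict kinetics has at least $q$ linearly stable positive equilibria.
\end{lem}
\begin{pf}
Use Lemmas \ref{chain} and \ref{realise}, with $N=p$, $\mu_k=1$, $w^k(\delta)=V^k\delta$ and $\theta^p\lambda=1$. The equilibrium equations of (\ref{local}) are $\delta_k=\theta(I-SV^k)^{-1}\delta_{k-1}$. They have a line of solutions, so the ring has a segment of positive equilibria.

Choose $q$ of them. By Lemma~\ref{surgery}, change the kinetics so that its derivative is $-S^T$ at each of the finitely many tank compositions involved, keeping its values there. At these equilibria the linearisation is $\dot\delta_k=\theta\delta_{k-1}-\delta_k-SS^T\delta_k$, whose matrix has negative definite symmetric part. \qed
\end{pf}

To obtain oscillation we use the familiar fact that negative feedback through three equal stages loses stability at gain $8$ \cite{TO}.

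\begin{lem}\label{osc}
If $S$ has an amplifier of negative trace, then some ring with strict kinetics has a positive stable oscillation.
\end{lem}
\begin{pf}
Take $V^1,\dots,V^p$ and $\lambda<-8$ from Lemma~\ref{chain}. The eigenvalue $\lambda$ is not locally constant as a function of the nonzero entries of the $V^k$. Otherwise the rational identity $\det(\lambda I-G)=0$ would also hold when all $V^k=0$, where $G=I$. After a small perturbation, we may therefore fix one entry $V^{k_0}_{ji}$ such that adding $\beta$ to it gives $d\lambda/d\beta\ne0$ at $\beta=0$.

Let $N=p+3$. For $k\le p$ take $\mu_k=\varepsilon$ and $w^k(\delta)=V^k\delta/\varepsilon$. For $k>p$ take $\mu_k=1$ and $w^k(\delta)=-\varepsilon S^T\delta$. Then (\ref{local}) reads
\begin{align*}
\varepsilon\dot\delta_k&=\theta\delta_{k-1}+(SV^k-I)\delta_k&&(k\le p),\\
\dot\delta_k&=\theta\delta_{k-1}-(I+\varepsilon SS^T)\delta_k&&(k>p).
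\end{align*}
The fast subsystem is block triangular and Hurwitz. So as $\varepsilon\downarrow0$, $pn$ eigenvalues have real part tending to $-\infty$, and the other $3n$ tend to the roots $z$ of
\[
\det\bigl((1+z)^3I-\theta^NG\bigr)=0 .
\]
When $\theta^N=8/|\lambda|$, the eigenvalue $\lambda$ contributes the simple roots $-3$ and $\pm\sqrt3\,\mathrm i$. All other roots satisfy $|1+z|<1$, and so have negative real part.

The characteristic equation, multiplied by $\varepsilon^{pn}$, is polynomial in $z,\varepsilon,\theta,\beta$. So the root near $\sqrt3\,\mathrm i$ is an analytic function $z(\varepsilon,\theta,\beta)$. At $\varepsilon=0$,
\[
\mathrm{Re}\,z=-1+\tfrac12\bigl(\theta^N|\lambda(\beta)|\bigr)^{1/3},
\]
which has nonzero derivatives in both $\theta$ and $\beta$. By the implicit function theorem we can fix $\varepsilon>0$ and $\theta<1$ so that, at $\beta=0$, there is a simple pair of imaginary eigenvalues with $\mathrm{Re}\,(dz/d\beta)\ne0$, and all other eigenvalues have negative real part.

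Now add $\kappa\delta_i^3/\varepsilon$ to $w^{k_0}_j$. The system becomes
\[
\dot\delta=\Lambda\delta+\bigl(\beta\ell(\delta)+\kappa\ell(\delta)^3\bigr)g,
\]
where $\ell$ is coordinate $i$ of tank $k_0$, and $\Lambda$ and $g$ are constant. Let $\xi$ and $\pi$ be right and left eigenvectors of $\Lambda$ for $z$, with $\pi\xi=1$. Then $dz/d\beta=(\pi g)\ell(\xi)$, so $\ell(\xi)\ne0$. There are no quadratic terms. The first Lyapunov coefficient therefore has the sign of the real part of the coefficient of $\zeta^2\bar\zeta$ in $\kappa(\pi g)\ell(\zeta\xi+\bar\zeta\bar\xi)^3$. That coefficient is
\[
3\kappa\,|\ell(\xi)|^2\,\frac{dz}{d\beta},
\]
and we choose $\kappa=\pm1$ to make its real part negative.

We now have a simple imaginary pair crossing transversally, all other eigenvalues stable, and a negative first Lyapunov coefficient. Under these hypotheses the Hopf bifurcation theorem \cite[Chapters 3 and 5]{Ku} gives a stable oscillation for small $\beta$ of one sign, which shrinks to $0$ with $\beta$.

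Realise the system with $\beta=0$ by Lemma~\ref{realise}. Add the term in $\beta$ to $v_j$, multiplied by a fixed cutoff in the species of reaction $j$, supported near $x^*_{k_0}$. For small $\beta$ the kinetics is still strict, and the oscillation lies in the region where (\ref{local}) is exact. \qed
\end{pf}

\section{Graph-theoretic conditions equivalent to stability}

\subsection{Unique equilibria and global convergence}

{\bf PROOF of Theorem~\ref{T1}.} Lemma~\ref{thin}(i) and its dual give (d)$\Rightarrow$(c). Lemma~\ref{converge} gives (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is clear.

Suppose that (d) fails. We show that $S$ has an amplifier, and for this we may take $S$ reduced. If the graph is not thin, this follows from Lemmas \ref{contract}, \ref{heavy} and \ref{pivot}.

Otherwise, take a shortest cycle which is not an s-cycle. It has no chord, since a chord would split it into two shorter cycles whose gains multiply to its own, up to sign. Pivoting on an edge of a chordless cycle of length at least six leaves a shorter chordless cycle with the same gain. We eventually reach a 4-cycle of gain other than $\pm1$, and Lemmas \ref{four}(ii) and \ref{pivot} give an amplifier.

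By Lemma~\ref{alternative} there is an amplifier of positive trace. Lemma~\ref{multi} now gives the last statement of the theorem, and with it (a)$\Rightarrow$(d). \qed

\subsection{Monotonicity and oscillation}

{\bf PROOF of Theorem~\ref{T3}.} The listed matrices are monotone by Lemmas \ref{thin}(ii) and \ref{exceptional}. Conversely, let $S$ be reduced and monotone.

Suppose first that $S$ is thin. After transposing if necessary, Lemma~\ref{thin} applies. If $X=\mathbb R^n$, the rows are independent and all cycles are e-cycles. Otherwise the graph is a path ending in S-vertices, and $S^T$ has the required form.

If $S$ has a heavy edge, it is exceptional by Lemmas \ref{heavy} and \ref{exceptional}.

In the remaining case, apply Lemma~\ref{contract}. It gives a monotone matrix $S'$ whose only heavy edge is $f\gamma$. Since $W_2$ and $W_3$ have two heavy edges, Lemma~\ref{heavy} shows that $S'$ is $W_1$ or has rank two.

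If $S'=W_1$, its 4-cycle provides a path of length three from $f$ to $\gamma$ in $S$. The contracted path was a shortest one, so it also had length three. Hence $S=W_4$.

Suppose that $S'$ has rank two. As it is reduced, each row and each column has at most one zero. The other neighbours of $f$ and $\gamma$ have degree at most two. So $S'$ is $3\times3$, and its graph consists of the edge $f\gamma$ and two paths of length three from $f$ to $\gamma$. The graph of $S$ therefore consists of three such paths. Contracting any one of them gives a monotone matrix with a heavy edge and no leaf. By Lemmas \ref{heavy} and \ref{exceptional}, this matrix can be scaled to be nonnegative, so its 4-cycles have positive gain.

Thus all three cycles of $S$ have positive gain. But if contracting the three paths produces the labels $d_1,d_2,d_3$, these gains are $-d_1/d_2$, $-d_2/d_3$ and $-d_3/d_1$. Their product is $-1$, a contradiction. \qed

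{\bf PROOF of Theorem~\ref{T2}.} Theorems \ref{T1} and \ref{T3} give (b)$\Rightarrow$(c). They also give (c)$\Rightarrow$(b), once we note that a thin matrix with only e-cycles is monotone or nonexpansive, by Lemma~\ref{thin} and its dual. Lemmas \ref{converge} and \ref{noosc} give (b)$\Rightarrow$(a).

If (b) fails, the proof of Theorem~\ref{T1} shows that $S$ has an amplifier. By Lemma~\ref{alternative} it has one of negative trace, and Lemma~\ref{osc} supplies the oscillation. \qed

{\bf Remark.} Some convergence results use cones in $\mathbb R^n$ rather than in $X$ \cite{DB,DAJS}. These yield no further networks. Let $K\subset\mathbb R^n$ be a nonzero, closed, convex, pointed cone whose order is preserved for every kinetics. As in Lemma~\ref{criterion}, the projections preserve $K$. If $K\cap X\ne0$, then this intersection spans $X$, by the first paragraph of the proof of Lemma~\ref{alternative}, and $S$ is monotone. Otherwise take $0\ne y\in K$. The set $C=K\cap(y+X)$ is compact, convex and invariant. It is not a single point, because some projection moves $y$. So $C-C$ spans $X$ and is an invariant unit ball, and $S$ is nonexpansive.

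\section{Conclusions}

Every connected N1C network falls into exactly one of three classes, and its reduced SR graph tells us which.
\begin{enumerate}
\item It is nonexpansive. For every kinetics, every reactor then has a globally attracting equilibrium.
\item It is monotone but not nonexpansive. It can then have arbitrarily many stable equilibria, but never a stable oscillation.
\item It is neither. It can then have arbitrarily many stable equilibria, and it can oscillate stably.
\end{enumerate}
Norms and cones have been used as convenient sufficient conditions. For conclusions which are to hold for all kinetics and all reactors, they are also necessary, and Theorems \ref{T1} and \ref{T3} list every network which has one.

The positive conclusions apply to every subclass of (\ref{N1C}), including mass action kinetics and irreversible reactions. The negative conclusions use the full class, and several tanks. They do not assert that a network outside our lists misbehaves in a single tank, or under mass action kinetics.

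A natural next problem is to declare some reactions irreversible and free of product inhibition. Only some of the projections are then available, and the proof of Lemma~\ref{pivot} no longer applies. We do not know whether a comparable classification exists in that setting.

\end{document}
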